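# Harmonically trapped Fermi gas: Tan contact at all temperatures from finitely many levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum over the eigenstates of a small trapped Fermi gas yields the Tan contact only at low temperature, because the spectrum has to be cut off. We show that this restriction can be removed for zero-range interactions at unitarity. The $n$-body cluster coefficients of the partition function and of the contact are even analytic functions of $\tilde\omega=\hbar\omega/(k_BT)$, apart from singularities on the imaginary axis at $|\tilde\omega|\ge 2\pi/n$. When the Boltzmann factors in these coefficients are replaced by explicit Bessel-function weights, the levels below a cutoff determine the contact with an error that is exponentially small in the cutoff, uniformly in the temperature. The canonical cluster expansion of Yan and Blume is established to all orders.

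---

The Tan contact measures the probability of finding two unlike fermions close together. It fixes the tail of the momentum distribution and the response of the energy to a change of the scattering length [1,2]. Its temperature dependence at unitarity is therefore a basic property of the strongly interacting Fermi gas.

Yan and Blume [3] computed the contact $C_{N_1,N_2}$ of up to five trapped fermions to a few percent. They summed over states at low temperature and used path integral Monte Carlo at high temperature. For the $(4,1)$ system, the range $0.1\lesssim k_BT/(\hbar\omega)\lesssim1$ was reached by neither method. They also proposed a canonical cluster expansion and determined its two- and three-body terms.

The same obstacle limits the virial expansion. Three-body coefficients are accessible because the whole three-body spectrum is known [4,5]. Four-body levels up to $10.5\hbar\omega$ gave converged sums only for $k_BT\lesssim 2\hbar\omega/3$, and extrapolation produced the wrong sign for the fourth virial coefficient [6]. Later determinations rely on a fit in $\tilde\omega^2$ [7], on a conjectured formula [8], or on an extrapolation in the imaginary-time step [9]. To our knowledge, no controlled way of reaching high temperature from a truncated spectrum has been available.

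This paper provides one for arbitrary particle number. The main findings are:

*(i)* The $n$-body cluster coefficients have power series in $\tilde\omega^2$ that converge for $k_BT>n\hbar\omega/(2\pi)$. A change of variable makes them converge at all $T>0$.

*(ii)* The levels below about $\Lambda\hbar\omega$ determine $C_{N_1,N_2}$ at every temperature. The relative error is at most a power of $\Lambda$ times $e^{-2\pi\Lambda/N}$, where $N=N_1+N_2$. The same method gives the virial and contact coefficients of the homogeneous gas without extrapolation.

*(iii)* The $n$-body term of the canonical cluster expansion is of order $\tilde\omega^{3n-7/2}$ for every $n$, and its coefficient is given by a finite formula.

Complete derivations are given in the supplemental material.

We set $\hbar=m=\omega=1$. The Hamiltonian is $H=\frac12\sum_j(-\nabla_j^2+\mathbf r_j^2)$, with the Bethe-Peierls condition $\psi\propto 1/r_{jk}-1/a_s$ as two unlike fermions meet. The contact is

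$$
C_{N_1,N_2}=4\pi\left\langle\frac{\partial E}{\partial(-a_s^{-1})}\right\rangle_{\rm th},\qquad a_s^{-1}=0 . \tag{1}
$$

We assume only that the system and its subsystems are stable, meaning that their free-space energies are bounded below at finite $a_s>0$. For equal masses, this is a theorem for all $(N_1,1)$ systems [10] and for the $(2,2)$ system [11]. Our results are thus unconditional for every Fermi system treated in Ref. [3]. For other particle numbers, stability is the usual condition for the universal model to exist (see also Ref. [12]).

Let $Z_1=[2\sinh(\tilde\omega/2)]^{-3}$ be the one-body partition function. We define cluster coefficients $B_{n_1,n_2}$ and $G_{n_1,n_2}$ through

$$
\begin{aligned}
\Xi\equiv\sum Z_{N_1,N_2}z_1^{N_1}z_2^{N_2}&=\exp\Big(Z_1\sum B_{n_1,n_2}z_1^{n_1}z_2^{n_2}\Big),\\
\sum Z_{N_1,N_2}C_{N_1,N_2}z_1^{N_1}z_2^{N_2}&=\frac{\Xi\,Z_1}{\sqrt{\sinh\tilde\omega}}\sum G_{n_1,n_2}z_1^{n_1}z_2^{n_2}.
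\end{aligned}\tag{2}
$$

These identities are read order by order in $z_1$ and $z_2$. They express the canonical contact exactly through the finitely many coefficients with $n_1\le N_1$ and $n_2\le N_2$. The simplest coefficients are known [3,4]:

$$
B_{n,0}=\frac{(-1)^{n+1}\sinh^3(\tilde\omega/2)}{n\sinh^3(n\tilde\omega/2)},\qquad
B_{1,1}=\frac1{2\cosh(\tilde\omega/2)},\qquad G_{1,1}=4\sqrt\pi,\qquad G_{n,0}=0 . \tag{3}
$$

Our first result concerns every cluster with $n=n_1+n_2\ge3$. With $t_n=2\pi/n$, *the coefficients $B_{n_1,n_2}$ and $G_{n_1,n_2}$ extend to even analytic functions of $\tilde\omega$ on*

$$
\mathcal D_n=\mathbb C\setminus\{it:\ t\in\mathbb R,\ |t|\ge t_n\}. \tag{4}
$$

The poles of $B_{n,0}$ show that $t_n$ cannot be increased for all $n$-body coefficients at once. Evenness of $B_{n_1,n_2}$ was known for $n\le3$ [4,5], and for $n=4$ it had been inferred from the conjecture of Ref. [8] (see Ref. [7]).

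The Taylor series at $\tilde\omega=0$ therefore converge for $|\tilde\omega|<t_n$. Now define

$$
\rho_n=\sqrt{\tilde\omega^2+t_n^2}.
$$

The variable $(\rho_n-t_n)/(\rho_n+t_n)$ maps the slit $\tilde\omega^2$ plane onto the unit disk. Re-expanded in this variable, the high-temperature series converge at all $T>0$.

The constant $2\pi/n$ has a geometric origin. The trapped spectrum is fixed by an operator on a hypersphere [13], and the waves generated by this operator travel at unit speed. A cluster coefficient involves only closed paths that link all $n$ particles through collisions or exchanges, and no such path is shorter than $2\pi/n$. The argument combines the finite-propagation-speed method of Ref. [14] with the idea behind the spectral-gap bound for Eulerian graphs [15].

We now turn to the sum over states. Let $F$ stand for $B_{n_1,n_2}$ or $G_{n_1,n_2}$. Solving Eq. (2) for $F$ and expanding in exponentials gives

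$$
F(\tilde\omega)=\sum_j a_je^{-\tilde\omega E_j},\qquad E_j\ge \tfrac12 . \tag{5}
$$

For example, $G_{2,1}=\sqrt{\sinh\tilde\omega}\,\sum_k C_ke^{-\tilde\omega E_k^{\rm rel}}-4\sqrt\pi Z_1$, where $C_k$ is the contact of the three-body state with relative energy $E_k^{\rm rel}$. In general, the terms with $E_j<\Lambda$ require only the energies and contacts of states with $E^{\rm rel}<\Lambda+1/2$, in the cluster and its subclusters.

Simply dropping the terms with $E_j\ge\Lambda$ fails when $\tilde\omega\lesssim1/\Lambda$. We instead define

$$
F^{(\Lambda)}=\sum_{E_j<\Lambda}a_j\,w_n(E_j),\qquad
w_n(E)=\frac{\rho_n}{\sinh(\Lambda\rho_n)}\int_E^\Lambda I_0\!\big(t_n\sqrt{\Lambda^2-u^2}\big)\cosh[\tilde\omega(u-E)]\,du . \tag{6}
$$

The modified Bessel function in the integrand is the Kaiser window of signal processing [16]. The weights lie between 0 and 1, and they contain no adjustable parameter. Our second result is that, *for all sufficiently large $\Lambda$ and all $\tilde\omega\ge0$,*

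$$
\big|F-F^{(\Lambda)}\big|\le c\,\Lambda^q\,\frac{\rho_n}{\sinh(\Lambda\rho_n)} . \tag{7}
$$

Let $C^{(\Lambda)}_{N_1,N_2}$ be the contact obtained from Eq. (2), using Eq. (3) where it applies and Eq. (6) for all other coefficients. *For all sufficiently large $\Lambda$ and all $0<T<\infty$,*

$$
\left|\frac{C^{(\Lambda)}_{N_1,N_2}}{C_{N_1,N_2}}-1\right|\le c\,\Lambda^q\exp\!\Big[-(\Lambda-\Lambda_0)\sqrt{\tilde\omega^2+(2\pi/N)^2}\Big]. \tag{8}
$$

The constants $c$, $q$, $\Lambda_0$ and the threshold for $\Lambda$ depend only on the particle numbers. In terms of the exponential rate, the weighted sum converges at infinite temperature as the ordinary sum does at $k_BT=N\hbar\omega/(2\pi)$.

Equation (7) includes the point $\tilde\omega=0$. There $B_{n_1,n_2}$ and $G_{n_1,n_2}$ equal the virial and contact coefficients of the homogeneous gas, up to known factors [4].

Table I illustrates Eq. (6) at infinite temperature. For $\Lambda=7/2$, only the two lowest three-body levels enter. These are the two levels used in Ref. [3] to explain the low-temperature maximum of $C_{2,1}$. Their weighted sum reproduces $G_{2,1}(0)$ to 2%, whereas the unweighted sum is $+4.5$. Raising $\Lambda$ by one reduces the error by a factor of order $e^{2\pi/3}\approx8$, in line with Eq. (7).

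**Table I.** Terms of Eq. (6) for $G_{2,1}(0)$, evaluated by hand from the closed-form three-body solution. The value obtained in Ref. [3] from the full spectrum is $-0.8480$.

| $E_j$ | $a_j$ | $w_3$ for $\Lambda=7/2$ | $w_3$ for $\Lambda=9/2$ |
|---|---|---|---|
| 1.5 | −7.090 | 0.2250 | 0.29202 |
| 2.2727 | 22.21 | 0.0552 | 0.10267 |
| 2.5 | −21.27 | 0.0316 | 0.07006 |
| 2.6662 | 10.65 | 0.0197 | 0.05159 |
| 3.5 | −42.54 | | 0.00693 |
| 3.6050 | 35.64 | | 0.00497 |
| 4.2727 | 9.10 | | 0.00020 |
| 4.4593 | 49 | | 0.00002 |
| Weighted sum | | −0.83 | −0.846 |

We next consider the canonical cluster expansion. Its terms $\Delta_{n_1,n_2}$ are defined recursively by

$$
C_{N_1,N_2}=\sum_{n_1,n_2\ge1}\binom{N_1}{n_1}\binom{N_2}{n_2}\Delta_{n_1,n_2}. \tag{9}
$$

The first two, $\Delta_{1,1}=C_{1,1}$ and $\Delta_{2,1}=C_{2,1}-2C_{1,1}$, are those of Ref. [3]. Our third result is that, *for every $n$,*

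$$
\Delta_{n_1,n_2}=\tilde\omega^{3n-7/2}\big[d_{n_1,n_2}+O(\tilde\omega^2)\big], \tag{10}
$$

*where the bracket is a convergent power series near $\tilde\omega=0$.* Truncating Eq. (9) after the $k$-body terms thus leaves an error $O(\tilde\omega^{3k-1/2})$. The leading coefficient is

$$
d_{n_1,n_2}=\sum_{\mathcal T}\ \prod_{i=1}^n(-1)^{k_i-1}(k_i-1)!\ \sum_{e\in\mathcal T}\hat G_e\prod_{e'\in\mathcal T\setminus\{e\}}\hat B_{e'} . \tag{11}
$$

Here $\mathcal T$ runs over the hypertrees on the $n$ labeled particles. These are the connected families of subsets $e$, with $|e|\ge2$, that cover all particles and satisfy $\sum_e(|e|-1)=n-1$. Particle $i$ belongs to $k_i$ subsets. For a subset with $e_1$ spin-up and $e_2$ spin-down particles, $\hat B_e=e_1!e_2!B_{e_1,e_2}$, and likewise for $\hat G_e$. All coefficients are taken at $\tilde\omega=0$. In particular,

$$
\begin{aligned}
d_{2,1}&=2G_{2,1}-3\sqrt\pi,\\
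d_{3,1}&=6G_{3,1}-\tfrac32G_{2,1}+\sqrt\pi\big(\tfrac{103}{36}-24B_{2,1}\big),\\
d_{2,2}&=4G_{2,2}-7G_{2,1}+\sqrt\pi\big(\tfrac{25}{4}-64B_{2,1}\big).
\end{aligned}\tag{12}
$$

The first line gives $-7.013$, in agreement with the value $-7.012(12)$ of Ref. [3]. The combinatorics behind Eq. (11) is that of the classical canonical cluster expansion [17]. The new ingredient is Eq. (4), which controls every quantum coefficient at high temperature.

In summary, a single finite set of levels determines the contact of a trapped unitary Fermi gas from $T=0$ to $T=\infty$, with exponential convergence in the cutoff. We have not computed the constants in Eqs. (7) and (8), and we do not claim uniformity in $N$. The results rely on scale invariance, so finite-range data must first be extrapolated to zero range. A natural application, not carried out here, is to the four-body levels of Ref. [6]. For their cutoff, $e^{-\Lambda t_4}$ is about $10^{-7}$.

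---

# Supplemental material

Below, $c$ and $p$ denote positive constants that depend only on the particle numbers and may change from line to line.

## Zero-range model

The Hamiltonian is defined by the closure of the standard zero-range quadratic form [10,11]. One writes $\psi=\varphi+\mathcal G\xi$ with $\varphi\in H^1$. Here $\xi$ is the amplitude of the $1/r$ singularity on the collision planes, and $\mathcal G$ applies $(H_0+1)^{-1}$ to the corresponding sources, with $H_0$ the kinetic energy. The free-space energy $\mathcal E$ obeys

$$
\mathcal E(\psi)+\|\psi\|^2=\langle\varphi,(H_0+1)\varphi\rangle+\mathcal W(\xi)-\|\xi\|^2/a_s . \tag{S1}
$$

The form $\mathcal W$ does not depend on $a_s$, and $\xi$ is normalized so that the contact is $4\pi\|\xi\|^2$. We need two properties of this model.

*Polynomial growth.* By stability and scaling, $\mathcal E\ge0$ at unitarity, and $\mathcal E\ge-\|\psi\|^2$ at some finite $a_s=a_0>0$. Setting $\varphi=0$ gives $\mathcal W(\xi)\ge\|\xi\|^2/a_0$.

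The map $\mathcal G$ is bounded from $L^2$ to $H^{1/4}$, because $\int d^3k\,(1+k^2)^{-7/4}$ converges. At unitarity, $\mathcal E+\|\psi\|^2$ therefore dominates both $\|\xi\|^2$ and $\|\psi\|_{H^{1/4}}^2$.

It follows that a trapped state of energy $E$ has contact at most $c(1+E)$. Min-max comparison with $(-\nabla^2)^{1/4}+\sum_j\mathbf r_j^2$ shows that there are at most $c(1+E)^p$ such states below $E$.

*Locality.* The interaction acts only on the collision planes. A wave function supported away from $r_{jk}=0$ is unaffected by whether $j$ and $k$ interact. For a smooth real function $v$ that is symmetric in like fermions,

$$
{\rm Re}\,\mathcal E(e^v\psi,e^{-v}\psi)=\mathcal E(\psi)-\tfrac12\|\psi\nabla v\|^2 . \tag{S2}
$$

Away from the planes this follows from the product rule. The contact terms involve only $|\psi|^2$ at the planes and are unchanged. Equation (S2) is the exponential form of the IMS localization identity, which is established for zero-range forms in Refs. [18,12].

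## Hyperspherical representation of the cluster coefficients

Fix $n\ge3$ labeled particles, each with a given spin. For a partition $\lambda$ of the labels into $|\lambda|$ blocks, consider the system in which particles interact and are antisymmetrized only within blocks. Let $S_\lambda$ be the group of permutations of like fermions within blocks, and $\Pi_\lambda$ the associated antisymmetrizing projector.

The partition function $Z_\lambda$ is the product of those of the blocks, and the contact $C_\lambda$ is the sum of theirs. The moment-cumulant formula applied to Eq. (2) gives

$$
Z_1B_{n_1,n_2}=\sum_\lambda\alpha_\lambda Z_\lambda,\qquad
\frac{Z_1G_{n_1,n_2}}{\sqrt{\sinh\tilde\omega}}=\sum_\lambda\alpha_\lambda Z_\lambda C_\lambda , \tag{S3}
$$

where

$$
\alpha_\lambda=\frac{\mu_\lambda|S_\lambda|}{n_1!n_2!},\qquad \mu_\lambda=(-1)^{|\lambda|-1}(|\lambda|-1)! .
$$

Remove the center of mass, so that $\sum_j\mathbf r_j=0$, and let $R^2=\sum_j\mathbf r_j^2$. Every system $\lambda$ separates in the same hyperspherical coordinates [13].

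On the unit sphere $\mathbb S=\{R=1\}$, let $A_\lambda(\varepsilon)$ be the operator $-\nabla_{\mathbb S}^2+(3n-5)^2/4$ with Bethe-Peierls conditions $1/r_{jk}-\varepsilon$ within blocks. The physical problem at hyperradius $R$ has $\varepsilon=R/a_s$.

Apply the bounds of the previous section to products of a hyperradial and a hyperangular function. This shows that $A_\lambda(0)\ge0$, and that the term proportional to $\varepsilon$ is form bounded by $c[A_\lambda(0)+1]$. The eigenvalues $s_{\lambda\nu}^2(\varepsilon)$ thus lie on analytic branches for small $\varepsilon$, with $|\partial_\varepsilon s^2|\le c(1+|s^2|)$. Their counting function grows polynomially, uniformly in small $\varepsilon$. We set $\gamma_{\lambda\nu}=-\partial_\varepsilon s_{\lambda\nu}^2$ at $\varepsilon=0$.

At unitarity the hyperradial Hamiltonian is $\frac12(-\partial_R^2-R^{-1}\partial_R+s^2/R^2+R^2)$, with energies $s+1+2k$, $k=0,1,\dots$. First-order perturbation theory gives the contact $2\pi\gamma\langle1/R\rangle_k$ [2,3].

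With respect to the measure $R\,dR$, the diagonal of the hyperradial density matrix is $e^{-R^2\coth\tilde\omega}I_s(R^2/\sinh\tilde\omega)/\sinh\tilde\omega$. Substitute $x=R^2/\sinh\tilde\omega$, and use

$$
x^{-1/2}=\int_0^\infty\frac{e^{-xy}\,dy}{\sqrt{\pi y}},\qquad \int_0^\infty e^{-x\cosh u}I_s(x)\,dx=\frac{e^{-su}}{\sinh u}.
$$

The result is

$$
\sum_k\langle1/R\rangle_k\,e^{-\tilde\omega(s+1+2k)}=\frac1{2\sqrt{\pi\sinh\tilde\omega}}\int_{\tilde\omega}^\infty\frac{e^{-su}\,du}{\sqrt{\cosh u-\cosh\tilde\omega}} . \tag{S4}
$$

Define $\Theta(u)=\sum_{\lambda,\nu}\alpha_\lambda e^{-us_{\lambda\nu}}$ and $\Upsilon(u)=\sum_{\lambda,\nu}\alpha_\lambda\gamma_{\lambda\nu}e^{-us_{\lambda\nu}}$. Equation (S3) becomes

$$
B_{n_1,n_2}=\frac{\Theta(\tilde\omega)}{2\sinh\tilde\omega},\qquad
G_{n_1,n_2}=\sqrt\pi\int_{\tilde\omega}^\infty\frac{\Upsilon(u)\,du}{\sqrt{\cosh u-\cosh\tilde\omega}} . \tag{S5}
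$$

## Sum rules for the hyperangular eigenvalues

Let $f$ be an even Schwartz function whose Fourier transform is supported in $[-t_*,t_*]$, with $t_*<t_n$. We prove that

$$
\sum_{\lambda,\nu}\alpha_\lambda f(s_{\lambda\nu})=0,\qquad
\sum_{\lambda,\nu}\alpha_\lambda\gamma_{\lambda\nu}f(s_{\lambda\nu})=0 . \tag{S6}
$$

The first identity is proved for all small $\varepsilon$, and the second then follows by differentiation.

*Step 1: Finite propagation speed.* Restricted to the sphere, Eq. (S2) gives

$$
\|e^ve^{-\tau A_\lambda}e^{-v}\|\le\exp[\tau(c+\|\nabla v\|_\infty^2)].
$$

Taking $v$ proportional to a smoothed distance function yields the Davies-Gaffney estimate. For $S_\lambda$-invariant sets a distance $d$ apart, it bounds the corresponding block of $e^{-\tau A_\lambda}$ by $e^{c\tau-d^2/(4\tau)}$.

This estimate is equivalent to unit propagation speed [19]. That is, $\cos(t\sqrt{A_\lambda})$ enlarges the support of an antisymmetric function by at most $|t|$. For fixed point scatterers, the corresponding property was shown in Ref. [20].

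*Step 2: Short time steps.* Choose a large integer $M$ and set $\delta=t_*/M$. Divide $\mathbb S$ into finitely many cells $K$ of diameter at most $\delta^2$, with indicator functions $\chi_K$.

Let $\sigma_K$ be the partition generated by all pairs of particles that are closer than $4\delta$ somewhere in $K$. Throughout $K$, particles in the same block of $\sigma_K$ are within $6n\delta$ of each other.

For $|t|\le t_*$, define the bounded operator $U_\lambda=\cos(t\sqrt{A_\lambda}/M)\Pi_\lambda$ on $L^2(\mathbb S)$. Write $\lambda\wedge\sigma$ for the common refinement of two partitions. Then

$$
U_\lambda\chi_K=\Pi_\lambda U_{\lambda\wedge\sigma_K}\chi_K . \tag{S7}
$$

To see this, start a wave in $K$, antisymmetrize it with $\Pi_{\lambda\wedge\sigma_K}$, and evolve it with $A_{\lambda\wedge\sigma_K}$ for a time at most $\delta$. By Step 1, particles in different blocks of $\sigma_K$ remain at least $(4-\sqrt2)\delta$ apart on its support. The additional Bethe-Peierls conditions of the system $\lambda$ are therefore satisfied trivially. After application of $\Pi_\lambda$, the wave solves the wave equation of $A_\lambda$. Uniqueness of the solution gives Eq. (S7).

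*Step 3: Cancellation of disconnected terms.* Insert $\sum_K\chi_K=1$ between the factors of $U_\lambda^k$ and apply Eq. (S7) repeatedly, using $U_\lambda\Pi_\lambda=U_\lambda$. For $0\le k\le M$, with $U_\lambda^0\equiv\Pi_\lambda$ and $\sigma_j\equiv\sigma_{K_j}$, this gives

$$
|S_\lambda|\,\chi_{K_0}U_\lambda^k\chi_{K_0}
=\sum_{P\in S_\lambda}{\rm sgn}(P)\sum_{K_1,\dots,K_k}\chi_{K_0}P\,\chi_{K_k}U_{\lambda\wedge\sigma_{k-1}}\chi_{K_{k-1}}\cdots U_{\lambda\wedge\sigma_0}\chi_{K_0}. \tag{S8}
$$

Fix $P$ and the cells. Let $\sigma$ be the partition generated by the cycles of $P$ together with $\sigma_0,\dots,\sigma_{k-1}$. The corresponding term, including the condition $P\in S_\lambda$, depends on $\lambda$ only through $\lambda\wedge\sigma$.

Suppose that $\sigma$ has more than one block. The numbers $\mu_\lambda$ are the Möbius function of the partition lattice, so $\sum_{\lambda\ge\tau}\mu_\lambda=0$ for every refinement $\tau$ of $\sigma$. Downward induction on $\tau$ gives $\sum_{\lambda:\,\lambda\wedge\sigma=\tau}\mu_\lambda=0$. The term therefore cancels when Eq. (S8) is multiplied by $\mu_\lambda$ and summed over $\lambda$.

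*Step 4: Absence of short connected paths.* We claim that, for large $M$, every term for which $\sigma$ has a single block vanishes. Suppose instead that such a term is nonzero for arbitrarily large $M$.

Each factor $U_{\lambda\wedge\sigma_j}$ moves supports by at most $\delta$, after a permutation $P_j$ within the blocks of $\sigma_j$. There are thus points $X_j\in K_j$ such that

$$
{\rm dist}(X_{j+1},P_jX_j)\le\delta+2\delta^2,\qquad {\rm dist}(X_0,PX_k)\le2\delta^2 .
$$

Undo the permutations and join the points by great-circle arcs. This gives a path on $\mathbb S$ of length at most $t_*+O(\delta)$, whose end point is a permutation of its starting point. Its $n$ world lines close into loops in $\mathbb R^3$.

At step $j$, world lines in the same block of $\sigma_j$ pass within $6n\delta$ of each other. Since $P_j$ acts only within those blocks and $\sigma$ has one block, these encounters connect all the loops. At most $n-1$ encounters are needed to do so.

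Parametrize the path by $[0,1]$ at constant speed and let $M\to\infty$. Pass to a subsequence along which the final permutation and the pattern of connecting encounters are fixed, and the encounter times converge. By the Arzelà-Ascoli theorem, a further subsequence converges to a path on $\mathbb S$ with speed at most $t_*$. The loops of this path actually meet, and their union is connected.

Splice the loops at their meeting points. The result is one closed curve $\mathbf y(\tau)$ of period $n$, which traverses each world line once. Since $\sum_j\mathbf r_j=0$ and $\sum_j\mathbf r_j^2=1$ on $\mathbb S$,

$$
\int_0^n\mathbf y\,d\tau=0,\qquad\int_0^n|\mathbf y|^2d\tau=1,\qquad\int_0^n|\mathbf y'|^2d\tau\le t_*^2 .
$$

Wirtinger's inequality states that $\int|\mathbf y'|^2\ge(2\pi/n)^2\int|\mathbf y|^2$ for such a curve. Hence $t_*\ge2\pi/n$, which is a contradiction.

*Step 5: Traces.* Fix $M$ large enough for Step 4. The same $M$ and the same cells serve for all $|t|\le t_*$. By the Chebyshev identity, $\cos(t\sqrt{A_\lambda})\Pi_\lambda$ is a polynomial of degree $M$ in $U_\lambda$. Steps 3 and 4 therefore give

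$$
\sum_\lambda\alpha_\lambda\,\chi_K\cos(t\sqrt{A_\lambda})\,\Pi_\lambda\,\chi_K=0
$$

for every cell $K$.

Integrate this identity against the Fourier transform of $f$. The operators $f(\sqrt{A_\lambda})\Pi_\lambda$ are trace class, by polynomial growth. Taking the trace and summing over $K$ proves the first identity in Eq. (S6).

For the second, apply the first to $f_1(s)=\int_{-\infty}^suf(u)\,du$. This is again an even Schwartz function with Fourier support in $[-t_*,t_*]$. Differentiation with respect to $\varepsilon$ may be done term by term, because $|\partial_\varepsilon s^2|\le c(1+|s^2|)$. Since $\partial_\varepsilon f_1(s)=-\gamma f(s)/2$ at $\varepsilon=0$, the second identity follows.

## Continuation to complex temperature

For ${\rm Re}\,u>0$ and $s\ge0$,

$$
e^{-us}=\frac1\pi\int_{-\infty}^\infty\frac{u\cos(ts)}{u^2+t^2}\,dt .
$$

Choose $t_*<t_n$. Let $\chi(t)$ be smooth and even, compactly supported in $(-t_n,t_n)$, and equal to 1 on $[-t_*,t_*]$. By Eq. (S6), the part of the integral weighted by $\chi$ contributes to neither $\Theta$ nor $\Upsilon$.

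The part weighted by $1-\chi$ is odd in $u$, and analytic off the rays $u=it$, $|t|\ge t_*$. Integration by parts shows that it decays faster than any power of $s$, locally uniformly in $u$. The sums over $\nu$ therefore converge to odd analytic functions. Letting $t_*\to t_n$ extends $\Theta$ and $\Upsilon$ to $\mathcal D_n$.

The nonzero roots of $\sinh\tilde\omega$ lie on the cuts, and $\Theta(0)=0$. Equation (S5) thus proves the statement of Eq. (4) for $B_{n_1,n_2}$.

For $G_{n_1,n_2}$, write $\Upsilon(u)/\sinh u=h(\cosh u)$. The left side is even and analytic in $\mathcal D_n$. Hence $h$ is analytic on $\mathbb C\setminus(-\infty,\cos t_n]$, and $h(x)=O(1/|x|)$ at large $|x|$. Equation (S5) reads

$$
G_{n_1,n_2}=\sqrt\pi\int_0^\infty h(\cosh\tilde\omega+y)\,\frac{dy}{\sqrt y}.
$$

This expression is even and analytic in the part of $\mathcal D_n$ with $|{\rm Im}\,\tilde\omega|<\pi$. The series (5) converges for ${\rm Re}\,\tilde\omega>0$, and evenness covers ${\rm Re}\,\tilde\omega<0$. Together these regions make up $\mathcal D_n$.

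## Error of the weighted sum over states

Equation (5) follows from Eq. (S3) and $\sqrt{\sinh\tilde\omega}=2^{-1/2}e^{\tilde\omega/2}(1-e^{-2\tilde\omega})^{1/2}$. All relative energies are at least 1, and the binomial series converges absolutely. Thus $E_j\ge1/2$ and $\sum_j|a_j|E_j^{-p}<\infty$ for some integer $p$.

For $\eta>0$ we have

$$
F(\eta-it)-F(\eta+it)=2i\sum_ja_je^{-\eta E_j}\sin(tE_j).
$$

By Eq. (4) and evenness, the left side tends to zero as $\eta\to0$, locally uniformly for $|t|<t_n$. Consequently

$$
\sum_ja_j\int g(t)\sin(tE_j)\,dt=0 \tag{S9}
$$

for every smooth $g$ with compact support in $(-t_n,t_n)$.

Let $I(u)=I_0(t_n\sqrt{\Lambda^2-u^2})$ for $|u|<\Lambda$, and $I(u)=0$ otherwise. Its transform is [16]

$$
J(z)=\int I(u)e^{zu}\,du=\frac{2\sinh\big(\Lambda\sqrt{z^2+t_n^2}\big)}{\sqrt{z^2+t_n^2}} . \tag{S10}
$$

The prefactor in Eq. (6) is $2/J(\tilde\omega)$. Since $J(\tilde\omega)=2\int_0^\Lambda I(u)\cosh(\tilde\omega u)\,du$, we have $0\le w_n\le1$.

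Set $w_n(E)=0$ for $E\ge\Lambda$, and take $\tilde\omega>0$. Then

$$
\begin{aligned}
e^{-\tilde\omega E}-w_n(E)&=\frac1{J(\tilde\omega)}\int I(u)\,{\rm sgn}(E-u)\,e^{-\tilde\omega|E-u|}\,du\\
&=\frac1{\pi J(\tilde\omega)}\int_{-\infty}^\infty\frac{t\,J(it)}{\tilde\omega^2+t^2}\,\sin(tE)\,dt .
\end{aligned}\tag{S11}
$$

The first equality is checked by splitting the integral at $u=E$. The second is the convolution theorem.

Choose a smooth even function $\chi$ equal to 1 for $|t|\le t_n-2\Lambda^{-2}$ and to 0 for $|t|\ge t_n-\Lambda^{-2}$, with $k$th derivative $O(\Lambda^{2k})$. Take $\Lambda$ so large that $t_n-3\Lambda^{-2}\ge t_n/2$. By Eq. (S9), the part of Eq. (S11) weighted by $\chi$ drops out of $F-F^{(\Lambda)}$. This removes the region in which $J(it)$ is exponentially large.

In the remaining region, write $J(it)=2\sin(\Lambda\kappa)/\kappa$ with $\kappa=\sqrt{t^2-t_n^2}$. For complex $t$ within $3\Lambda^{-2}$ of the real rays $|t|\ge t_n$, one has $|{\rm Im}\,\kappa|\le c/\Lambda$. It follows that $|J(it)|\le c\Lambda/(1+|t|)$ there.

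Cauchy's estimate on disks of radius $\Lambda^{-2}$ then bounds the $k$th derivative of $J(it)$ by $c\Lambda^{2k+1}/(1+|t|)$ on the support of $1-\chi$, for $k\le p$. The $k$th derivative of $t/(\tilde\omega^2+t^2)={\rm Re}\,(t+i\tilde\omega)^{-1}$ is at most $k!/|t|^{k+1}$, independently of $\tilde\omega$.

Integrating by parts $p$ times, we find that the part of Eq. (S11) weighted by $1-\chi$ is at most $c\Lambda^{2p+1}E^{-p}/J(\tilde\omega)$ in magnitude. Multiplying by $|a_j|$ and summing proves Eq. (7), with $q=2p+1$. The case $\tilde\omega=0$ follows by continuity.

It remains to prove Eq. (8). Since $\rho_n\ge\rho_N$ for $n\le N$, all coefficient errors are bounded by $\epsilon=c\Lambda^qe^{-(\Lambda-1)\rho_N}$. By Eq. (2), the quantities

$$
Z=Z_{N_1,N_2},\qquad Y=\sqrt{\sinh\tilde\omega}\,Z_{N_1,N_2}C_{N_1,N_2}
$$

are polynomials in $Z_1$ and the cluster coefficients. The coefficients are bounded on $\tilde\omega\ge0$ by Eqs. (3)–(5). We treat two ranges of temperature.

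For $\tilde\omega\le1$, $Z$ is comparable to $Z_1^N$ and $Y$ is comparable to $Z_1^{N-1}$. This follows from their leading terms as $\tilde\omega\to0$, together with positivity and continuity. Every term containing an approximated coefficient carries at most $N-2$ powers of $Z_1$. Both relative errors are therefore $O(\epsilon)$.

For $\tilde\omega\ge1$, $Z_1$ is bounded, so the absolute errors are $O(\epsilon)$. Keeping a single state with nonzero contact and energy $E_*$ gives $Z,Y\ge ce^{-\tilde\omega E_*}$. The relative errors are then $O(\epsilon e^{\rho_NE_*})$.

Equation (8) follows with $\Lambda_0=E_*+1$.

## Cluster expansion in the canonical ensemble

Assign the activity $\zeta_e=\hat B_eZ_1^{1-|e|}$ to each subset $e$ of at least two labeled particles. The first line of Eq. (2) is equivalent to

$$
\frac{N_1!N_2!\,Z_{N_1,N_2}}{Z_1^N}=\sum_{\text{families of disjoint }e}\ \prod_e\zeta_e . \tag{S12}
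$$

By Eqs. (3) and (4), $\zeta_e$ is analytic at $\tilde\omega=0$ and of order $\tilde\omega^{3(|e|-1)}$. The logarithm of the polynomial (S12) thus has a convergent Taylor series in the activities at high temperature.

This series is the Mayer expansion of a polymer gas [17]. A monomial occurs only if its subsets are connected through overlaps, and its coefficient does not depend on $N_1$ or $N_2$.

The contact is obtained by applying $(4\pi/\tilde\omega)\,\partial/\partial a_s^{-1}$ to the logarithm. This replaces one factor $\hat B_e$ at a time by $\hat G_e/\sqrt{\sinh\tilde\omega}$. Comparison with Eq. (9) shows that $\Delta_{n_1,n_2}$ collects exactly those monomials whose subsets cover a given set of $n$ particles.

A connected cover satisfies $\sum_e(|e|-1)\ge n-1$, with equality only for hypertrees. Hence $\Delta_{n_1,n_2}$ is of order $\tilde\omega^{-1/2}\tilde\omega^{3(n-1)}$. The coefficients $B$ and $G$ are even, and all other covers are smaller by at least $\tilde\omega^3$. This proves Eq. (10).

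The Mayer coefficient of a hypertree is the sum of $(-1)^{\text{number of edges}}$ over the connected spanning subgraphs of its overlap graph. That graph consists of cliques of sizes $k_i$, joined in a tree-like way. The sum factorizes, and each clique contributes $(-1)^{k_i-1}(k_i-1)!$. This proves Eq. (11).

Equation (12) follows by listing the hypertrees and using $\hat B_{1,1}=1/2$, $\hat B_{2,0}=-1/8$ and $\hat B_{3,0}=2/27$. For $n=3$ these are the triple itself and three trees of pairs. For $n=4$ they are the quadruple, twelve combinations of a triple and a pair, four stars and twelve paths.

## (2,1) system

This section gives the input to Table I, on which none of the proofs depends. Let $\phi_0(y)=\sin(sy)$ and $\phi_l=\phi_{l-1}'-l\cot(y)\,\phi_{l-1}$. For angular momentum $l$, the hyperangular equation [13] is

$$
\mathcal M_l(s)\equiv\frac{\phi_l'(\pi/2)+(-1)^l(4/\sqrt3)\,\phi_l(\pi/6)}{\phi_l(\pi/2)}=\sqrt2\,\varepsilon .
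$$

The lowest state of each hyperradial ladder has contact

$$
C=-\frac{4\sqrt2\,\pi s\,\Gamma(s+1/2)}{\mathcal M_l'(s)\,\Gamma(s+1)} .
$$

The four lowest roots at $\varepsilon=0$ are:

| $l$ | $s$ | $C$ |
|---|---|---|
| 1 | 1.7727 | 10.47 |
| 0 | 2.1662 | 15.05 |
| 2 | 3.1050 | 10.08 |
| 3 | 3.9593 | 10.0 |

By Eq. (S4), each ladder contributes

$$
\frac{(2l+1)C}{\sqrt2}\,e^{-\tilde\omega(s+1/2)}\,{}_2F_1\big(\tfrac12,s+\tfrac12;s+1;e^{-2\tilde\omega}\big)
$$

to $G_{2,1}$. These contributions give the positive coefficients in Table I. The negative ones come from $-4\sqrt\pi Z_1$.

The two lowest levels also give an estimate of the third virial coefficient. For $\Lambda=4$,

$$
B^{(\Lambda)}_{2,1}(0)=-w_3(2)+3w_3(2.7727)-2w_3(3)+w_3(3.1662)\approx-0.066,
$$

compared with the known value $-0.0683$ [4,6].
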